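\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title{An Elementary Proof of Hosoya's Theorem on the Hamilton--Jacobi--Bellman Equation in Non-Smooth Economic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosoya proved that, in a class of concave growth models with a possibly non-smooth technology, the value function is the only increasing and concave viscosity solution to the Hamilton--Jacobi--Bellman equation that satisfies a growth condition. We give a short and self-contained proof of this theorem, including the fact that the value function is such a solution. Uniqueness follows from maximizing the difference of two solutions over an interval, so no differential inclusion or second derivative appears. The proof requires no differentiability of either the utility or the technology. As a by-product, we show that Hosoya's construction of an optimal path is valid without the side conditions that he imposed.
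\end{abstract}

\section{Introduction}
Growth models descended from that of Ramsey, Cass, and Koopmans are often studied through the Hamilton--Jacobi--Bellman (HJB) equation. This is legitimate only if the equation singles out the value function. The standard results, as presented by Bardi and Capuzzo-Dolcetta \cite{BCD}, do not guarantee this. In growth models, consumption and utility are unbounded, the technology need not be Lipschitz at zero capital, and no boundary condition is given there. Hosoya \cite{HOA,HOB} showed by examples that the value function can fail to solve the equation, and also that it can be one of infinitely many solutions.

A positive result for classical solutions was obtained in \cite{HOA}. Hosoya \cite{H} then allowed the technology to have kinks, such as those created by a fiscal policy rule. His main result, Theorem 2 of \cite{H}, states that the value function is the unique viscosity solution in a space $\mathscr{V}$ of increasing and concave functions. Its proof is long. The concavity and the viscosity property of the value function are taken from \cite{HOA}, and finiteness is derived through two auxiliary control problems. For uniqueness, a differential inclusion is attached to each solution of the HJB equation, and a delicate second-order calculation shows that its trajectories stay away from zero. We know of no other proof.

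The purpose of this paper is to prove the whole theorem by elementary means, without using any result of \cite{HOA,HOB,H}. Two observations make this possible. First, the value function does not change if capital may be thrown away. The state equation can therefore be replaced by an inequality, and paths can be averaged or drawn as straight lines. Together with a budget constraint, this shows that the value function is a viscosity solution in $\mathscr{V}$ (Theorem \ref{T1}).

Second, two solutions $V_1,V_2$ can be compared without constructing an optimal path for either. Their difference $w$ satisfies $\rho w\le sw'$, where $\rho$ is the discount rate and $s$ is the net investment prescribed by $V_1$. Evaluating the equation at two nearby capital stocks with \emph{the same} consumption shows that $s>0$ near zero. It follows that once $w$ is positive, it can never decrease. It then grows too fast for $V_1$ and $V_2$ both to lie in $\mathscr{V}$ (Theorem \ref{T2}).

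Our hypotheses are weaker than those of \cite{H}. His Assumption 4 and all of his differentiability requirements are dropped. After proving the theorem, we also settle the first problem listed in the conclusion of \cite{H} (Corollary \ref{C1}).

Section 2 sets up the model, and Section 3 contains all the proofs. Section 4 gives two examples. Section 5 compares the argument with earlier ones and records what is borrowed from them. Section 6 concludes.

\section{Model and Definitions}
\subsection{Model}
Write $\mathbb{R}_+=[0,\infty[$ and $\mathbb{R}_{++}=]0,\infty[$. The words `increasing' and `decreasing' are always meant strictly. Given an initial capital stock $x>0$, the problem is
\begin{align}
\max~~~~~&~J(k,c)=\int_0^{\infty}e^{-\rho t}u(c(t),k(t))dt\nonumber\\
\mbox{subject to }&~\dot{k}(t)=F(k(t),c(t))\mbox{ a.e.},\ k(0)=x,\label{MODEL}\\
&~k(t)\ge 0,\ c(\cdot)\in W.\nonumber
\end{align}
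Here $k$ is capital and $c$ is consumption. Among the measurable functions from $\mathbb{R}_+$ to $\mathbb{R}_+$, let $W_1$ consist of the locally integrable ones and $W_2$ of the locally bounded ones.

\vspace{12pt}
\noindent
\textbf{Assumption A}. $\rho>0$ and $W\in\{W_1,W_2\}$.

\vspace{12pt}
\noindent
\textbf{Assumption B}. The function $u:\mathbb{R}^2_+\to\mathbb{R}\cup\{-\infty\}$ is continuous, concave, and nondecreasing. On $\mathbb{R}^2_{++}$, it is increasing in $c$, and hence real-valued.

\vspace{12pt}
\noindent
\textbf{Assumption C}. The function $F:\mathbb{R}^2_+\to\mathbb{R}$ is continuous, concave, and decreasing in $c$. Moreover, $F(0,0)=0$ and $F(k_0,0)>0$ for some $k_0>0$.

\vspace{12pt}
These result from deleting requirements from Assumptions 1--3 of \cite{H}.\footnote{The existence of $k_0$ is the case $c=0$ of the last clause of Assumption 3 there.} Two more assumptions appear in Section 3.

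\subsection{Admissibility and the Value Function}
A pair $(k,c)$ is \textbf{admissible} from $x$ if $k$ is locally absolutely continuous, the constraints in (\ref{MODEL}) hold, and $J(k,c)$ exists as a possibly infinite Lebesgue integral. We write $A_x$ for the set of these pairs. The \textbf{value function} is
\[\bar{V}(x)=\sup\{J(k,c)\mid (k,c)\in A_x\},\qquad x>0.\]
A \textbf{solution} to (\ref{MODEL}) is a pair in $A_x$ with $J(k,c)=\bar{V}(x)\in\mathbb{R}$.

We also use the set $R_x$ of \textbf{relaxed} pairs. These are the pairs of nonnegative functions on $\mathbb{R}_+$ such that $c$ is measurable, $k$ is locally absolutely continuous (locally Lipschitz if $W=W_2$), and
\[\dot{k}(t)\le F(k(t),c(t))\mbox{ a.e.},\qquad k(0)=x.\]
Because $F$ is bounded on bounded sets, $A_x\subset R_x$.

\subsection{HJB Equation}
Define
\begin{equation}\label{HAM}
H(k,p)=\sup_{c\ge 0}\{pF(k,c)+u(c,k)\},
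\end{equation}
and call any $c$ that attains this supremum a \textbf{maximizer} for $(k,p)$. The HJB equation is $H(k,V'(k))=\rho V(k)$ on $\mathbb{R}_{++}$.

Let $V:\mathbb{R}_{++}\to\mathbb{R}$ be continuous. A $C^1$ function $\varphi$ defined near $x$ \textbf{touches $V$ from below} at $x$ if $\varphi(x)=V(x)$ and $\varphi\le V$ near $x$. Touching from above is defined with $\varphi\ge V$. With the sign convention of \cite{H}, $V$ is
\begin{itemize}
\item a \textbf{viscosity subsolution} if $H(x,\varphi'(x))\le\rho V(x)$ whenever $\varphi$ touches $V$ from below at $x$;
\item a \textbf{viscosity supersolution} if $H(x,\varphi'(x))\ge\rho V(x)$ whenever $\varphi$ touches $V$ from above at $x$;
\item a \textbf{viscosity solution} if it is both.
\end{itemize}

\subsection{Left- and Right-Derivatives}
We need the following textbook facts about a concave function $V:\mathbb{R}_{++}\to\mathbb{R}$; see Sections 10, 23, and 24 of Rockafellar \cite{ROC}. It is locally Lipschitz, and it has finite and nonincreasing one-sided derivatives $D_+V\le D_-V$. The slopes of its supporting lines at $k$ form the interval $\partial V(k)=[D_+V(k),D_-V(k)]$. The number $D_+V(y)$ tends to $D_+V(k)$ as $y\downarrow k$, and to $D_-V(k)$ as $y\uparrow k$. If $V$ is increasing, then $D_+V>0$ everywhere.

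\subsection{Pure Accumulation Path}
By concavity, $F(\cdot,0)$ is locally Lipschitz on $\mathbb{R}_{++}$, lies below an affine function, and is positive on $]0,k_0]$. Hence, for $x>0$, the equation $\dot{k}=F(k,0)$ with $k(0)=x$ has a unique solution $k^+(t,x)$ on $\mathbb{R}_+$, and $k^+(t,x)\ge\min\{x,k_0\}$. As in \cite{H}, $\mathscr{V}$ denotes the set of increasing and concave functions $V:\mathbb{R}_{++}\to\mathbb{R}$ that satisfy the \textbf{growth condition}
\begin{equation}\label{GC}
\lim_{T\to\infty}e^{-\rho T}V(k^+(T,x))=0\quad\mbox{for every }x>0.
\end{equation}

\section{Results}
\subsection{Basic Lemma and Proposition}
For $\theta>0$, let $u_{\theta}(z)=\int_1^zr^{-\theta}dr$ be the utility function with constant relative risk aversion $\theta$.

\vspace{12pt}
\noindent
\textbf{Assumption D}. There are constants $\gamma,\delta,\theta,a>0$, $b\ge 0$, and $C_1,C_2\in\mathbb{R}$ such that $(1-\theta)\gamma<\rho$ and, on $\mathbb{R}^2_{++}$,
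\[F(k,c)\le\gamma k-\delta c+C_1,\qquad u(c,k)\le au_{\theta}(c)+bu_{\theta}(k)+C_2.\]

This follows from Assumption 5 of \cite{H}, in which the affine bound is a supporting plane of $F$.

Because $u_{\theta}(z)$ is nonincreasing in $\theta$, any $\theta\ge 1$ can be replaced by a number slightly below $1$. We may thus assume that $\alpha=1-\theta\in]0,1[$, so that $u_{\theta}(z)\le z^{\alpha}/\alpha$. Then, for suitable $\kappa,M>0$,
\begin{equation}\label{BD}
F(k,c)\le\gamma(k+\kappa)-\delta c,\qquad u(c,k)\le M\left(c^{\alpha}+(k+\kappa)^{\alpha}\right),\qquad\alpha\gamma<\rho.
\end{equation}
By continuity, these bounds hold on all of $\mathbb{R}^2_+$.

Let $(k,p)$ range over a compact subset of $\mathbb{R}^2_{++}$. The maximand in (\ref{HAM}) is bounded at $c=1$, and by (\ref{BD}) it tends to $-\infty$ uniformly as $c\to\infty$. Therefore, maximizers exist and lie in a fixed compact interval. Consequently, \emph{$H$ is finite and continuous on $\mathbb{R}^2_{++}$}.\footnote{The value $-\infty$ causes no difficulty. Truncating the maximand from below at a large negative number leaves these maxima unchanged and makes it uniformly continuous on the compact set in question.}

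\begin{lem}\label{L1}
Under Assumptions A--D, there is a constant $L$ such that, for all $x>0$, $(k,c)\in R_x$, and $T\ge 0$,
\begin{gather}
e^{-\gamma T}(k(T)+\kappa)+\delta\int_0^Te^{-\gamma t}c(t)dt\le x+\kappa,\label{BUD}\\
\int_0^{\infty}e^{-\rho t}\max\{u(c(t),k(t)),0\}dt\le L(x+\kappa)^{\alpha}.\label{POS}
\end{gather}
In particular, $J$ is defined on $R_x$. Moreover, $\bar{V}(x)=\sup_{R_x}J$.
\end{lem}

\begin{proof}
By (\ref{BD}), the derivative of $e^{-\gamma t}(k(t)+\kappa)$ is at most $-\delta e^{-\gamma t}c(t)$ almost everywhere. Integration gives (\ref{BUD}).

Put $y(t)=(x+\kappa)e^{\gamma t}$. By (\ref{BUD}), $k+\kappa\le y$ and $\int_0^{\infty}(c/y)dt\le 1/\delta$. Because $(c/y)^{\alpha}\le 1+c/y$, (\ref{BD}) yields
\[e^{-\rho t}u(c,k)\le M(x+\kappa)^{\alpha}e^{-(\rho-\alpha\gamma)t}(2+c/y).\]
Thus, (\ref{POS}) holds with $L=M(2/(\rho-\alpha\gamma)+1/\delta)$.

For the last claim, we consume whatever is thrown away. The function $F(k(t),\cdot)$ decreases continuously to $-\infty$. Hence, for almost every $t$, there is a unique $\tilde{c}(t)\ge c(t)$ with $F(k(t),\tilde{c}(t))=\dot{k}(t)$. Set $\tilde{c}(t)=0$ on the remaining null set. Off this set, and for $r\ge 0$, the inequality $\tilde{c}(t)>r$ is equivalent to $F(k(t),r)>\dot{k}(t)$, so $\tilde{c}$ is measurable. Also, $\delta\tilde{c}\le\gamma(k+\kappa)-\dot{k}$ off this set, so $\tilde{c}\in W$ for either choice of $W$. Therefore, $(k,\tilde{c})\in A_x$ and $J(k,\tilde{c})\ge J(k,c)$.
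\end{proof}

\begin{prop}\label{P1}
Under Assumptions A--D, $\bar{V}$ is real-valued, concave, and nondecreasing, and it satisfies $(\ref{GC})$.
\end{prop}

\begin{proof}
Let $0<z\le k_0$. Because $F(z,0)>0$, there is $c_0>0$ with $F(z,c_0)\ge 0$. For $x\ge z$, the path $k(t)=\max\{x-Nt,z\}$ with constant consumption $c_0$ lies in $R_x$ if $N$ is large enough. Lemma \ref{L1} then gives
\begin{equation}\label{TWO}
u(c_0,z)/\rho\le\bar{V}(x)\le L(x+\kappa)^{\alpha}\quad\mbox{for all }x\ge z.
\end{equation}
As $z$ is arbitrarily small, $\bar{V}$ is real-valued.

Convex combinations of relaxed pairs are relaxed because $F$ is concave, and $J$ is concave because $u$ is. Hence, $\bar{V}$ is concave by Lemma \ref{L1}. Being concave and bounded from below on $[z,\infty[$, it is nondecreasing.

Finally, $k^+(T,x)\ge\min\{x,k_0\}$, and $k^+(T,x)+\kappa\le(x+\kappa)e^{\gamma T}$ by (\ref{BUD}). Thus, (\ref{GC}) follows from (\ref{TWO}) and $\alpha\gamma<\rho$.
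\end{proof}

\subsection{Necessity of the HJB Equation}

\begin{thm}\label{T1}
Under Assumptions A--D, the value function lies in $\mathscr{V}$ and solves the HJB equation in the viscosity sense.
\end{thm}

\begin{proof}
In view of Proposition \ref{P1}, three things remain to be shown.

\begin{step}
$\bar{V}$ is a viscosity subsolution.
\end{step}

Let $\varphi$ touch $\bar{V}$ from below at $x$. Fix $c>0$ and $v<F(x,c)$. If $h>0$ is small, then following $(x+vt,c)$ on $[0,h]$ and any member of $R_{x+vh}$ afterwards produces a member of $R_x$. By Lemma \ref{L1} and $\bar{V}\ge\varphi$,
\[\varphi(x)=\bar{V}(x)\ge\int_0^he^{-\rho t}u(c,x+vt)dt+e^{-\rho h}\varphi(x+vh).\]
Equality holds at $h=0$, so differentiation there gives $v\varphi'(x)+u(c,x)\le\rho\bar{V}(x)$. Let $v\uparrow F(x,c)$. The resulting inequality extends to $c=0$ by continuity, and hence $H(x,\varphi'(x))\le\rho\bar{V}(x)$.

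\begin{step}
$\bar{V}$ is increasing.
\end{step}

Otherwise, being concave and nondecreasing, $\bar{V}$ equals a constant $m$ on some half-line $[x,\infty[$. Step 1 with $\varphi\equiv m$ gives $u(c,k)\le\rho m$ for $k>x$, and thus on all of $\mathbb{R}^2_+$ by monotonicity. By (\ref{BUD}), there is $K>0$ such that every $(k,c)\in A_x$ satisfies $k\le K$ on $[0,1]$ and $\int_0^1c\,dt\le K/2$. In particular, $c\le K$ on a subset of $[0,1]$ of measure at least $1/2$. Therefore,
\[m-J(k,c)=\int_0^{\infty}e^{-\rho t}(\rho m-u(c,k))dt\ge\tfrac{1}{2}e^{-\rho}(\rho m-u(K,K)).\]
The right-hand side does not depend on the pair, and it is positive because $u(K,K)<u(K+1,K)\le\rho m$. This contradicts $\bar{V}(x)=m$.

\begin{step}
$\bar{V}$ is a viscosity supersolution.
\end{step}

Let $\varphi$ touch $\bar{V}$ from above at $x$, and suppose that $H(x,\varphi'(x))<\rho\varphi(x)$. By Step 2, $\varphi'(x)\ge D_+\bar{V}(x)>0$, so $H$ is continuous near $(x,\varphi'(x))$. Hence, there is $\eta\in]0,x[$ such that $|k-x|\le\eta$ implies $\bar{V}(k)\le\varphi(k)$ and $H(k,\varphi'(k)\pm\eta)\le\rho\varphi(k)-\eta$. Choosing the sign to match that of $F(k,c)$, we obtain, for such $k$ and all $c\ge 0$,
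\[u(c,k)+\varphi'(k)F(k,c)-\rho\varphi(k)\le-\eta(1+|F(k,c)|).\]
Take $(k,c)\in A_x$ with $J(k,c)>-\infty$, and let $\tau\in]0,\eta]$ be the first time at which $\tau+|k(\tau)-x|=\eta$. The part of the pair after $\tau$ is admissible from $k(\tau)$, and $\bar{V}(k(\tau))\le\varphi(k(\tau))$. Thus,
\begin{align*}
J(k,c)&\le\int_0^{\tau}e^{-\rho t}u(c,k)dt+e^{-\rho\tau}\varphi(k(\tau))\\
&=\varphi(x)+\int_0^{\tau}e^{-\rho t}[u(c,k)+\varphi'(k)\dot{k}-\rho\varphi(k)]dt\\
&\le\bar{V}(x)-\eta e^{-\rho\eta}\int_0^{\tau}(1+|\dot{k}|)dt\le\bar{V}(x)-\eta^2e^{-\rho\eta}.
\end{align*}
Taking the supremum over the pairs gives a contradiction.
\end{proof}
\setcounter{step}{0}

\subsection{Sufficiency of the HJB Equation}
Of Assumption 6 in \cite{H}, we retain only the last clause. Let $D_{k,+}F$ denote the right-derivative of $F$ in $k$.

\vspace{12pt}
\noindent
\textbf{Assumption E}. For some $\varepsilon>0$, the number $\beta=\inf_{c\ge 0}D_{k,+}F(\varepsilon,c)$ exceeds $\rho$.

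\begin{lem}\label{L2}
Under Assumptions A--E, every increasing and concave viscosity solution $V$ has the following properties.
\begin{enumerate}[i)]
\item $H(k,p)=\rho V(k)$ for all $k>0$ and $p\in\partial V(k)$.
\item If $0<k<\varepsilon$ and $c$ is a maximizer for $(k,D_+V(k))$, then $F(k,c)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Supporting lines touch $V$ from above, so $H(k,p)\ge\rho V(k)$. For the converse, let $0<y<z$. The function $r\mapsto V(r)+1/((r-y)(z-r))$ on $]y,z[$ attains its minimum at some $m$, so some $\varphi$ touches $V$ from below at $m$. Then $D_-V(m)\le\varphi'(m)\le D_+V(m)$, and concavity forces equality. Thus, $H(m,D_+V(m))\le\rho V(m)$ for a dense set of points $m$. Letting $m\downarrow k$ and $m\uparrow k$, we obtain $H(k,p)\le\rho V(k)$ at both endpoints of $\partial V(k)$. Because $H(k,\cdot)$ is convex, the same holds between them.

ii) Suppose that $F(k,c)\le 0$. Let $k<y<\varepsilon$, $p=D_+V(k)$, and $q=D_+V(y)$. Then $0<q\le p$, so $qF(k,c)\ge pF(k,c)$. Moreover, $F(y,c)\ge F(k,c)+\beta(y-k)$ by the concavity of $F$. Using i) at $y$ and then at $k$, we find that
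\begin{align*}
\rho V(y)&\ge qF(y,c)+u(c,y)\\
&\ge q\beta(y-k)+pF(k,c)+u(c,k)=q\beta(y-k)+\rho V(k).
\end{align*}
Subtract $\rho V(k)$, divide by $y-k$, and let $y\downarrow k$. This gives $\rho p\ge\beta p$, which is impossible because $p>0$ and $\beta>\rho$.
\end{proof}

Assumptions 1--6 of \cite{H} imply Assumptions A--E, so the next result contains Theorem 2 of that paper.

\begin{thm}\label{T2}
Under Assumptions A--E, the HJB equation has exactly one viscosity solution in $\mathscr{V}$, namely $\bar{V}$.
\end{thm}

\begin{proof}
By Theorem \ref{T1} and symmetry, it is enough to show that $w=V_1-V_2\le 0$ for any two viscosity solutions $V_1,V_2\in\mathscr{V}$. For each $k>0$, pick a maximizer $c_k$ for $(k,D_+V_1(k))$, and put $s(k)=F(k,c_k)$. No regularity of this choice is needed. By i) of Lemma \ref{L2},
\[\rho V_1(k)=s(k)D_+V_1(k)+u(c_k,k),\qquad\rho V_2(k)\ge s(k)D_+V_2(k)+u(c_k,k),\]
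and hence
\begin{equation}\label{KEY}
\rho w(k)\le s(k)D_+w(k).
\end{equation}
Suppose that $w(x)>0$ for some $x>0$.

\begin{step}
$w$ is nondecreasing on $[x,\infty[$.
\end{step}

Let $0<z<\min\{x,\varepsilon\}$ and $y\ge x$, and let $m$ maximize $w$ on $[z,y]$. Then $w(m)>0$, and it suffices to show that $m=y$.

If $m=z$, then $D_+w(z)\le 0$, whereas $s(z)>0$ by ii) of Lemma \ref{L2}. This contradicts (\ref{KEY}). If $z<m<y$, take $p\in\partial V_2(m)$. For $k$ near $m$,
\[V_1(k)-V_1(m)\le V_2(k)-V_2(m)\le p(k-m).\]
Thus, a line of slope $p$ touches $V_1$ from above at $m$, and $\rho V_1(m)\le H(m,p)=\rho V_2(m)$. This contradicts $w(m)>0$.

\begin{step}
$w$ violates the growth condition.
\end{step}

By Step 1, $w>0$ and $D_+w\ge 0$ on $[x,\infty[$. Because $s(k)\le F(k,0)$, (\ref{KEY}) gives
\[0<\rho w(k)\le F(k,0)D_+w(k)\quad\mbox{for all }k\ge x.\]
In particular, $F(k,0)>0$ for $k\ge x$, so $k^+=k^+(t,x)$ increases with $t$. The locally Lipschitz function $t\mapsto e^{-\rho t}w(k^+)$ therefore has the right-derivative
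\[e^{-\rho t}[F(k^+,0)D_+w(k^+)-\rho w(k^+)]\ge 0,\]
and it never falls below $w(x)>0$. However, it tends to $0$ because $V_1$ and $V_2$ satisfy (\ref{GC}). This contradiction shows that $w\le 0$.
\end{proof}

\subsection{Construction of the Solution}
The proof of the main theorem is now complete. We add a consequence for optimal paths. Its strict concavity hypothesis is implied by Assumption 4 of \cite{H}.

\begin{cor}\label{C1}
Let Assumptions A--E hold, and let $u(\cdot,k)$ be strictly concave on $\mathbb{R}_{++}$ for each $k>0$. Then there is a continuous function $\hat{c}$ on $\mathbb{R}_{++}$ such that $\hat{c}(k)$ is the only maximizer for $(k,p)$ whenever $p\in\partial\bar{V}(k)$. For each $x>0$, the equation
\begin{equation}\label{ODE}
\dot{k}=F(k,\hat{c}(k)),\qquad k(0)=x,
\end{equation}
has a $C^1$ solution on $\mathbb{R}_+$. Every such solution satisfies $k(t)\ge\min\{x,\varepsilon\}$, and the pair $(k,\hat{c}\circ k)$ solves $(\ref{MODEL})$.
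\end{cor}

\begin{proof}
Maximizers are unique by strict concavity. Let $\hat{c}(k)$ be the one for the midpoint of $\partial\bar{V}(k)$. By i) of Lemma \ref{L2}, the affine function $p\mapsto pF(k,\hat{c}(k))+u(\hat{c}(k),k)$ is at most $\rho\bar{V}(k)$ on $\partial\bar{V}(k)$, with equality at the midpoint. Hence,
\begin{equation}\label{FB}
pF(k,\hat{c}(k))+u(\hat{c}(k),k)=\rho\bar{V}(k)=H(k,p)\quad\mbox{for all }p\in\partial\bar{V}(k).
\end{equation}
If $k_n\to k>0$, then the sequence $(D_+\bar{V}(k_n),\hat{c}(k_n))$ is bounded. For any limit point $(p,c)$, we have $p\in\partial\bar{V}(k)$, and $c$ is a maximizer for $(k,p)$ by continuity. Thus, $c=\hat{c}(k)$, which proves that $\hat{c}$ is continuous.

The right-hand side of (\ref{ODE}) is therefore continuous. It is positive on $]0,\varepsilon[$ by ii) of Lemma \ref{L2}, and it is at most $\gamma(k+\kappa)$. A local solution exists by Peano's theorem. Every solution stays between $\min\{x,\varepsilon\}$ and $(x+\kappa)e^{\gamma t}-\kappa$, and so extends to $\mathbb{R}_+$.

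The right-derivative of the locally Lipschitz function $\bar{V}(k(t))$ is $p\dot{k}(t)$, where $p$ is an endpoint of $\partial\bar{V}(k(t))$. Hence, (\ref{FB}) gives
\[\int_0^Te^{-\rho t}u(\hat{c}(k(t)),k(t))dt=\bar{V}(x)-e^{-\rho T}\bar{V}(k(T)).\]
As $T\to\infty$, the right-hand side tends to $\bar{V}(x)$ by (\ref{TWO}). The left-hand side tends to $J(k,\hat{c}\circ k)$, because the positive part of the integrand is integrable by (\ref{POS}).
\end{proof}

Thus, the differential inclusion that \cite{H} associates with $\bar{V}$ is simply equation (\ref{ODE}). Corollary 1 of \cite{H} proves that its trajectories are optimal under any one of three extra conditions, and Section 6 of that paper proposes removing them. The above result does so.

\section{Examples}
\subsection{Fiscal Policy with a Non-Smooth Utility}
The Keynesian rule in Subsection 4.2 of \cite{H} leads to the technology
\begin{align*}
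F(k,c)&=f(k)-dk-c-\mu\max\{\lambda f(k)-c,0\}\\
&=\min\{f(k)-c,\ (1-\lambda\mu)f(k)-(1-\mu)c\}-dk,
\end{align*}
where $d\ge 0$ and $0<\lambda,\mu<1$. Let $f$ be continuous, increasing, and concave, with $f(0)=0$, and let $D_+f$ tend to $+\infty$ at zero and to $0$ at infinity. The second expression shows that $F$ is concave and decreasing in $c$, and that $D_{k,+}F\ge(1-\lambda\mu)D_+f-d$. Hence, Assumptions C and E hold. Also, for each $\gamma>0$, there is $C_1$ with $F(k,c)\le\gamma k-c+C_1$.

Theorem \ref{T2} and Corollary \ref{C1} therefore apply to $u=\log c$. They apply equally to the kinked utility $u=\min\{\log c,2\log c\}$ and to $u=\log c+\log k$, both of which are excluded by Assumption 2 of \cite{H}.

\subsection{The Borderline Case of Assumption E}
The following variant of Fact 2 in \cite{HOA} shows that $\beta>\rho$ cannot be weakened to $\beta\ge\rho$. Let $\rho=1$, $F(k,c)=k-c$, and $u=2\sqrt{c}$. Assumptions A--D hold with $\gamma=1$ and $\theta=1/2$, while $\beta=\rho$. Here, $H(k,p)=kp+1/p$ for $p>0$, and $k^+(t,x)=xe^t$. For every $r>0$, the function
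\[V_r(k)=\begin{cases}
r+k/r&\mbox{if }k\le r^2,\\
2\sqrt{k}&\mbox{if }k\ge r^2
\end{cases}\]
is a $C^1$ solution to the HJB equation and belongs to $\mathscr{V}$.

\section{Discussion}
The theorem, the space $\mathscr{V}$, and the insight that $\beta>\rho$ keeps capital away from zero are due to Hosoya \cite{HOA,H}. The reason behind this insight is familiar. In a smooth model, differentiating the HJB equation gives the Euler equation $FV''=(\rho-F_k)V'-u_k$. If $F_k>\rho$, the right-hand side is negative, and concavity forces $F>0$. Achdou et al.\ \cite{AHLLM} determine the sign of saving in this way in the proof of their Proposition 1.

Hosoya carries out such a differentiation for non-smooth data along a trajectory, where capital and consumption vary together. Controlling the variation of consumption calls for Alexandrov's theorem, the implicit function theorem, and the smoothness clauses of his Assumption 6. In ii) of Lemma \ref{L2}, consumption is held fixed and the inequality $q\le p$ takes the place of $V''\le 0$, so these terms never arise. The comparison in Theorem \ref{T2} then removes the need for the trajectory itself. With it go the existence, comparison, and continuation results for differential inclusions, as well as the measurable selections.

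Several other ingredients are borrowed. Part i) of Lemma \ref{L2} is one direction of Lemma 7 of \cite{H}, and we reproved it with the same limit and convexity argument. The use of an affine bound on $F$ comes from the proof of Lemma 4 there, although we do not need to solve the resulting linear model. Raising consumption to restore the state equation is used in \cite{HOA,HOB} to prove concavity in an example with $F=f(k)-c$. Steps 1 and 3 of Theorem \ref{T1} adapt the usual dynamic programming argument found in Chapter III of \cite{BCD}. The perturbation $\pm\eta$ of the slope handles unbounded consumption, because it charges a path for the distance travelled as well as for the time elapsed.

Finally, examining a maximum of the difference of two solutions is the basic method of viscosity theory, and the use of an inward drift in place of boundary data is also known. For instance, Zhu \cite{Z} proves comparison without a boundary condition for a degenerate parabolic equation on the half-line, where monotonicity near zero selects the inward drift. That result concerns a different equation. In our setting, the inward drift comes from monotonicity and concavity together with Assumption E, and concavity also makes the doubling of variables unnecessary.

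\section{Concluding Remarks}
We have characterized the value function by the HJB equation using a budget constraint, free disposal of capital, and the one-sided derivatives of concave functions. The uniqueness argument relies on the order of the real line, since it pushes a positive maximum to the right endpoint of an interval. Models with several capital goods or with random shocks, which are also proposed in \cite{H}, would need a further idea and are not covered here.

\end{document}
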